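\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\hE{\hat{\mathrm E}}
\newcommand\hP{\hat{\mathrm P}}
\newcommand\cZ{\mathcal Z}
\newcommand\cB{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\dc{d_{\mathrm{cond}}}
\newcommand\Po{\mathrm{Po}}
\newcommand\bck[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Counting the solutions of random regular $k$-SAT formulas up to the condensation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the number of satisfying assignments of a random $k$-SAT formula in which each literal has exactly $d$ occurrences.
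For every $k\geq3$ we identify a degree $\dc(k)$ such that $Z/\E[Z]$ converges in distribution to an explicit positive random variable if $d<\dc(k)$, and is exponentially small with high probability if $d>\dc(k)$.
This extends a theorem of Coja-Oghlan and Wormald to all clause lengths and to the optimal threshold.
We also show that $2\dc(k)/k=2^k\ln2-(k+3)\ln2/2+o(1)$ as $k\to\infty$, and that for $k=3$ the limit law holds if and only if $d\leq4$.

\hfill MSC: 60C05, 05C80.
\end{abstract}

\maketitle

\section{Introduction}

The number of solutions of a random constraint satisfaction problem with enough symmetry is expected to stay close to its mean until the \emph{condensation threshold}, where a few clusters of solutions begin to dominate~\cite{pnas}.
The second moment method usually breaks down before this point, and the optimisation problems that it leads to are often tractable only when some parameter of the model is large.
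Limit theorems that rely on the method inherit both restrictions.
Here we remove them for random regular $k$-SAT.

Fix integers $k\geq3$ and $d\geq1$, and let $n\to\infty$ through values for which $m=2dn/k$ is an integer.
Take $d$ copies of each of the $2n$ literals over $n$ Boolean variables and distribute them uniformly at random over the $km$ positions of $m$ clauses of length $k$.
We call the resulting formula $\Phi$ and its number of satisfying assignments $Z$.
Coja-Oghlan and Wormald~\cite{CW} found the limiting distribution of $Z/\E[Z]$ when $k$ exceeds an unspecified constant and
\begin{equation}\label{eqCW}
2d/k\leq2^k\ln2-k\ln2/2-4.
\end{equation}
They suggested that their result might extend to the condensation threshold.
We prove that it does, for every $k\geq3$, and that it fails beyond.

Let $q\in(0,1/2)$ be the positive root of $2q=1-(1-q)^k$ in the unit interval, and put
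$$p=1-q,\qquad\rho=1-2q=p^k,\qquad\kappa=(2d-1)(k-1)\rho^2.$$
The threshold is defined in terms of $\Lambda(x)=x\ln x$ and the multilinear polynomial
\begin{equation}\label{eqpsi}
\psi(\eta_1,\ldots,\eta_k)=\frac{\prod_{j}(1-\rho\eta_j)-\rho\prod_{j}(1-\eta_j)}{1-\rho}
=1-\rho\sum_{i<j}\eta_i\eta_j+\rho(1+\rho)\sum_{h<i<j}\eta_h\eta_i\eta_j-\cdots.
\end{equation}
Let $\cP$ be the set of probability measures on $[-1,1]$ with mean zero.
For $\pi\in\cP$ and independent samples $\eta_{ij}$ from $\pi$ define the \emph{Bethe functional}
\begin{equation}\label{eqBethe}
B_d(\pi)=\E\,\Lambda\Big(\frac12\sum_{s=\pm1}\prod_{i=1}^{2d}\psi\big((-1)^is,\eta_{i2},\ldots,\eta_{ik}\big)\Big)-\frac{2d(k-1)}k\,\E\,\Lambda\big(\psi(\eta_{11},\ldots,\eta_{1k})\big).
\end{equation}
Extend $d\mapsto B_d(\pi)$ linearly between consecutive integers and set
$$\dc(k)=\inf\Big\{d\in[1,\infty):\sup_{\pi\in\cP}B_d(\pi)>0\Big\}.$$
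Finally, for $l\geq1$ and $0\leq t\leq l$ let
\begin{equation}\label{eqlambda}
\lambda_{l,t}=\frac1{2l}\binom lt(k-1)^l(d-1)^{l-t}d^t,\qquad\delta_{l,t}=(-1)^t(2q-1)^l,
\end{equation}
and let $X_{l,t}$ be independent Poisson variables with means $\lambda_{l,t}$.

\begin{theorem}\label{Thm_main}
Let $k\geq3$ and $d\geq1$ be integers.
\begin{enumerate}
\item[(i)] If $d<\dc(k)$, then $\kappa<1$, the product
$$W=\prod_{l\geq1}\prod_{t=0}^l(1+\delta_{l,t})^{X_{l,t}}\exp(-\lambda_{l,t}\delta_{l,t})$$
converges almost surely to a positive limit with $\E[W]=1$ and $\E[W^2]=(1-\kappa)^{-1/2}$, and
\begin{equation}\label{eqlimit}
\frac Z{\E[Z]}\sim Z\cdot\frac{(4pq)^{dn}\sqrt{1-(k-1)\rho}}{2^n(2q)^m}\ \longrightarrow\ W\qquad\mbox{in distribution.}
\end{equation}
\item[(ii)] If $d>\dc(k)$, then there is $c>0$ such that $\pr[Z>e^{-cn}\E[Z]]\leq e^{-cn}$ for all large $n$.
\end{enumerate}
\end{theorem}

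The variational problem can be analysed at both ends of the range of $k$.

\begin{theorem}\label{Thm_explicit}
\begin{enumerate}
\item[(i)] As $k\to\infty$ we have $2\dc(k)/k=2^k\ln2-k\ln2/2-\frac32\ln2+o(1)$.
\item[(ii)] For $k=3$ the conclusion of Theorem~\ref{Thm_main}(i) holds if $d\leq4$, and that of Theorem~\ref{Thm_main}(ii) holds if $d\geq5$.
\end{enumerate}
\end{theorem}

Thus the best possible replacement for the constant $4$ in~\eqref{eqCW} is $\frac32\ln2+o(1)\approx1.04$.
The ratio $Z/\E[Z]$ is the density of the planted formula (see Section~\ref{Sec_overview}) with respect to $\Phi$.
Since $W$ is positive and has mean one, Le Cam's first lemma gives the following.

\begin{corollary}
If $k\geq3$ and $d<\dc(k)$, then $\Phi$ is satisfiable with high probability, and $\Phi$ and the planted formula are mutually contiguous.
\end{corollary}

For each $k$, Theorem~\ref{Thm_main} leaves out at most one degree, namely $\dc(k)$ itself if that number happens to be an integer.
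We do not settle that case, nor do we find the right normalisation of $Z$ for $d>\dc(k)$.

Our constants differ in two places from those printed in the arXiv version of~\cite{CW}.
The Poisson means stated there carry an extra factor $2^{-l}$.
Further, the constant factor in $\E[Z]$ is given there as $(2p)^{-1/2}$ instead of $(1-(k-1)\rho)^{-1/2}$, owing to a slip in the variance in \cite[Claim~3.5]{CW}.
We derive both quantities from scratch and use no result of~\cite{CW}.

\subsection*{Related work}
The regular model is due to Boufkhad, Dubois, Interian and Selman~\cite{BDIS}.
Rathi, Aurell, Rasmussen and Skoglund~\cite{Rathi} derived formulas for the first two moments of $Z$.
Their numerical evaluation suggests that the plain second moment method stops near $2d/k=2^k\ln2-(k+1)\ln2/2-1$, which is below our threshold.
For large $k$, Coja-Oghlan and Panagiotou~\cite{CP} located the satisfiability threshold at $2d/k=2^k\ln2-k\ln2/2-(1+\ln2)/2+o(1)$.
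Also for large $k$, Bapst and Coja-Oghlan~\cite{BC} located the condensation transition of the regular model at positive temperature.
Their result concerns the exponential order of the partition function.

For models with independent constraints, Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ} expressed the condensation threshold by a variational formula of the type~\eqref{eqBethe}.
Limit laws up to this threshold were proved in~\cite{CEJKK} for soft constraints, and by Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} for hard ones.
The variational formula was carried over to prescribed degrees in~\cite{CHLMPP}.
There the weight functions are strictly positive and are drawn independently of the graph, which excludes both the hard clauses and the exactly balanced signs of $\Phi$.
Recently Chen, Wang and Zhang~\cite{CWZ} combined a variational criterion with small subgraph conditioning for the hard-core and Potts models and for colourings on random regular graphs.

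We follow the plan of~\cite{CEJKK,CKM,CKPZ}: compute the free energy of the planted model, deduce that overlaps are small, and apply small subgraph conditioning~\cite{Janson,RW} to a truncation of $Z$.
The first step uses the interpolation method~\cite{BGT,FL}, the Aizenman--Sims--Starr scheme~\cite{ASS} and pinning~\cite{CKPZ,Montanari}.
It becomes available because on a regular formula the balancing weights of Achlioptas and Peres~\cite{AP} multiply to the same constant for all satisfying assignments.
The main work is to carry this step out in the presence of both hard constraints and fixed literal degrees.
We reduce it to a single estimate, Lemma~\ref{Lemma_cavity}, which requires no coupling of different planted models.

\subsection*{Notation and preliminaries}
Truth values are $1$ (true) and $-1$ (false), variables are indexed by $[n]$, and $\Lambda(0)=0$.
Except in Appendix~\ref{Sec_largek}, asymptotic notation refers to $n\to\infty$ and constants may depend on $d$ and $k$.
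We write $H$ and $I(\,\cdot\,;\,\cdot\,)$ for entropy and mutual information.
Functions on $\{\pm1\}^r$ are identified with their multilinear extensions.
The set $\cP$ is compact in the weak topology.
Let $\pi_0\in\cP$ be the atom at $0$ and let $\pi_*\in\cP$ be uniform on $\{\pm1\}$.
We often use that
\begin{equation}\label{eqadd}
\E\Lambda(XY)=\E\Lambda(X)+\E\Lambda(Y)\qquad\mbox{for independent bounded $X,Y\geq0$ with mean one.}
\end{equation}

\section{Overview}\label{Sec_overview}

We regard $\Phi$ as a uniformly random bijection between the $N=km=2dn$ \emph{slots} $[m]\times[k]$ and the \emph{clones} $[n]\times[d]\times\{\pm1\}$.
An assignment $\sigma\in\{\pm1\}^n$ gives the clone $(x,h,s)$ the value $s\sigma_x$.
It thereby induces a vector $\chi(\sigma)\in\{\pm1\}^N$ of slot values, whose restriction to clause $a$ we denote by $\chi_a(\sigma)$.
For fixed $\sigma$ this vector is uniformly distributed on the set $\cB$ of vectors whose entries sum to zero.

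Let $\bar\mu$ be the law of $k$ independent signs, each equal to $1$ with probability $q$, given that not all of them equal $-1$.
Since $1-\rho=2q$ and $1+\rho=2p$, we have $\psi=2^k\bar\mu$ on $\{\pm1\}^k$.
So by~\eqref{eqpsi} a sample $\tau$ from $\bar\mu$ satisfies
\begin{equation}\label{eqmom}
\E[\tau_i]=0,\qquad\E[\tau_i\tau_j]=-\rho\quad(i\neq j).
\end{equation}
Because $\chi(\sigma)\in\cB$ for every $\sigma$,
\begin{equation}\label{eqcZ}
\cZ:=2^{-n}\sum_\sigma\prod_{a=1}^m\psi(\chi_a(\sigma))=Z\cdot\frac{(4pq)^{dn}}{2^n(2q)^m}.
\end{equation}
The \emph{planted distribution} $\hP$ is the uniform distribution on pairs $(\Phi,\sigma)$ such that $\sigma$ satisfies $\Phi$.
Under $\hP$ the formula has density $Z/\E[Z]$ with respect to $\pr$, and given the formula, $\sigma$ is a uniformly random satisfying assignment.
We write $\bck{\,\cdot\,}$ for the average over independent such assignments.
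With $Q=\bar\mu^{\otimes m}$ we can generate $\hP$ as follows.
\begin{description}
\item[PL1] Draw $\sigma$ uniformly.
\item[PL2] Independently draw $\chi$ from $Q[\,\cdot\mid\cB]$.
\item[PL3] Match the true slots to the true clones and the false slots to the false clones by two independent uniform bijections.
\end{description}

The first three propositions are proved in Sections~\ref{Sec_fm}--\ref{Sec_sm}.

\begin{proposition}\label{Prop_fm}
We have $(k-1)\rho<1$ and $\E[\cZ]\to(1-(k-1)\rho)^{-1/2}$.
\end{proposition}

Consider the bipartite multigraph on clauses and variables that has one edge for each slot.
Let $C_{l,t}$ count its cycles of length $2l$ on which exactly $t$ variables have opposite signs on their two cycle edges.

\begin{proposition}\label{Prop_cycles}
Any finitely many of the $C_{l,t}$ converge jointly to independent Poisson variables.
The means are $\lambda_{l,t}$ under $\pr$ and $(1+\delta_{l,t})\lambda_{l,t}$ under $\hP$.
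\end{proposition}

The \emph{overlap} of two assignments is $\sigma\cdot\sigma'/n$.
Let $Z^\otimes_{\leq\eps}$ be the number of ordered pairs of satisfying assignments with overlap in $[-\eps,\eps]$.

\begin{proposition}\label{Prop_sm}
If $\kappa<1$, then there is $\eps>0$ such that $\E[Z_{\leq\eps}^\otimes]/\E[Z]^2\to(1-\kappa)^{-1/2}$.
\end{proposition}

Larger overlaps will be ruled out by means of the Bethe functional, which we study in Section~\ref{Sec_Bethe}.
Note that $B_d(\pi_0)=0$.

\begin{proposition}\label{Prop_Bethe}
Let $d\geq1$ be an integer.
If $d<\dc(k)$, then $\kappa<1$ and $B_d(\pi)<0$ for all $\pi\neq\pi_0$.
If $d>\dc(k)$ or $\kappa>1$, then $\max_\pi B_d(\pi)>0$.
\end{proposition}

To connect $B_d$ with overlaps we reveal part of the planted assignment.
For $\theta\in[0,1]$ let $U\subset[n]$ contain each variable independently with probability $\theta$, and define, with the entropy taken under $\hP$,
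\begin{equation}\label{eqFtheta}
F_\theta=\hE[\ln\cZ]+\theta n\ln2-H(\sigma_U\mid\Phi,U).
\end{equation}
Let $\xi$ be independent of the $\eta_{ij}$ and take the values $0,1,-1$ with probabilities $1-\theta,\theta/2,\theta/2$. Put
\begin{align}\label{eqV}
V_\theta(\pi)&=\E\,\Lambda\Big(\frac12\sum_{s=\pm1}(1+\xi s)\prod_{i=1}^{2d}\psi\big((-1)^is,\eta_{i2},\ldots,\eta_{ik}\big)\Big),&
K(\pi)&=\E\,\Lambda\big(\psi(\eta_{11},\ldots,\eta_{1k})\big),
\end{align}
and $I_d=V_1-V_0$.
These functionals are continuous on $\cP$, and $V_\theta$ is affine in $\theta$. Hence we may define
$$b(\theta)=\max_{\pi\in\cP}\Big(V_\theta(\pi)-\frac{2d(k-1)}kK(\pi)\Big)=\max_{\pi\in\cP}\big(B_d(\pi)+\theta I_d(\pi)\big).$$

\begin{proposition}\label{Prop_free}
For all $k\geq3$, $d\geq1$ and $\theta\in[0,1]$ we have $F_\theta/n\to b(\theta)$.
\end{proposition}

Finally, let $\cZ_\eps\geq\cZ$ be obtained by replacing $\psi$ with $\psi+\eps$ in the sum in~\eqref{eqcZ}.

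\begin{proposition}\label{Prop_soft}
For fixed $\eps\in(0,1/2]$ and $u>0$ we have
$$\E[\cZ_\eps]=O(\sqrt n)(1+\eps)^m,\qquad\hP\big[|\ln\cZ_\eps-\hE\ln\cZ_\eps|>un\big]\leq e^{-\Omega(n)}.$$
\end{proposition}

The last two propositions are proved in Section~\ref{Sec_free}.
We use small subgraph conditioning in the following form.

\begin{theorem}[{Janson \cite[Theorem~1]{Janson}}]\label{Thm_Janson}
Let $\lambda_i>0$ and $\delta_i>-1$ satisfy $\sum_i\lambda_i\delta_i^2<\infty$.
For each $n$ let $C_{i,n}$ be non-negative integer random variables and let $Y_n\geq0$ have positive mean.
Suppose that any finitely many $C_{i,n}$ converge jointly to independent variables $X_i\sim\Po(\lambda_i)$, and that under the measure with density $Y_n/\E[Y_n]$ they converge to independent $\Po((1+\delta_i)\lambda_i)$ variables.
If $\limsup\E[Y_n^2]/\E[Y_n]^2\leq\exp(\sum_i\lambda_i\delta_i^2)$, then $Y_n/\E[Y_n]$ converges in distribution to $\prod_i(1+\delta_i)^{X_i}e^{-\lambda_i\delta_i}$.
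This product converges almost surely and in $L^2$, is almost surely positive, and has mean $1$ and second moment $\exp(\sum_i\lambda_i\delta_i^2)$.
\end{theorem}

We apply it to the $C_{l,t}$, omitting those with $\lambda_{l,t}=0$, which occur only if $d=1$. By~\eqref{eqlambda}, if $\kappa<1$ then
\begin{equation}\label{eqsum}
\exp\Big(\sum_{l,t}\lambda_{l,t}\delta_{l,t}^2\Big)=\exp\Big(\sum_{l\geq1}\frac{\kappa^l}{2l}\Big)=(1-\kappa)^{-1/2}.
\end{equation}

\begin{lemma}\label{Lemma_overlap}
If $d<\dc(k)$, then $\hE\bck{(\sigma\cdot\sigma'/n)^2}\to0$.
\end{lemma}
\begin{proof}
Let $\pi^{(\theta)}$ attain $b(\theta)$.
Comparing with $\pi_0$ shows that $b(\theta)\geq0$, so $B_d(\pi^{(\theta)})\geq-\theta\max I_d$.
By Proposition~\ref{Prop_Bethe} and compactness, $\pi^{(\theta)}\to\pi_0$ as $\theta\to0$.
Hence $b(0)=0$ and $b(\theta)/\theta\leq I_d(\pi^{(\theta)})\to I_d(\pi_0)=0$.

On the other hand, Pinsker's inequality gives
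$$H(\sigma_2\mid\sigma_1,\Phi)\leq H(\sigma_1\sigma_2\mid\Phi)\leq\ln2-\tfrac12\hE[\bck{\sigma_1\sigma_2}^2],$$
where $\sigma_1\sigma_2$ is the product of the two signs.
By symmetry the same bound holds for any two distinct variables.
Expand $H(\sigma_U\mid\Phi,U)$ by the chain rule.
Since conditioning reduces entropy, the bound applies to every term but the first, and so
$F_\theta-F_0\geq\frac12(\theta n-1)\hE[\bck{\sigma_1\sigma_2}^2]$.
Proposition~\ref{Prop_free} now yields $\limsup\hE[\bck{\sigma_1\sigma_2}^2]\leq2b(\theta)/\theta$ for every $\theta>0$.
Thus $\hE\bck{(\sigma\cdot\sigma'/n)^2}\leq\hE[\bck{\sigma_1\sigma_2}^2]+1/n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
(i) We have $\kappa<1$ by Proposition~\ref{Prop_Bethe}. Take $\eps$ from Proposition~\ref{Prop_sm}.
By Lemma~\ref{Lemma_overlap} and Markov's inequality there is a sequence $\zeta_n\to0$ such that the event $\mathcal A=\{Z^\otimes_{\leq\eps}\geq(1-\zeta_n)Z^2\}$ satisfies $\hP[\mathcal A]\to1$.
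Let $Y=Z\mathbf 1_{\mathcal A}$. Then
$$\E[Y]=\hP[\mathcal A]\,\E[Z]\sim\E[Z],\qquad\E[Y^2]\leq\frac{\E[Z^\otimes_{\leq\eps}]}{1-\zeta_n}\sim(1-\kappa)^{-1/2}\E[Y]^2.$$
The measure with density $Y/\E[Y]$ is $\hP[\,\cdot\mid\mathcal A]$, which has total variation distance $o(1)$ from $\hP$.
By Proposition~\ref{Prop_cycles} and~\eqref{eqsum}, Theorem~\ref{Thm_Janson} applies and gives $Y/\E[Y]\to W$.
As $\E|Z-Y|=o(\E[Z])$, also $Z/\E[Z]\to W$.
The explicit normalisation in~\eqref{eqlimit} follows from~\eqref{eqcZ} and Proposition~\ref{Prop_fm}.

(ii) Now $b=b(0)>0$. Fix $\eps\in(0,1/2]$ with $2d\eps/k<b/4$ and let $\cE=\{\cZ_\eps\leq e^{bn/2}\}$.
By Proposition~\ref{Prop_soft} and Markov's inequality, $\pr[\cE]\geq1-O(\sqrt n)e^{-bn/4}$.
By Proposition~\ref{Prop_free}, $\hE\ln\cZ_\eps\geq F_0=bn+o(n)$.
So Proposition~\ref{Prop_soft} gives $\hP[\cE]\leq e^{-2c'n}$ for some $c'>0$, that is, $\E[Z\mathbf 1_\cE]\leq e^{-2c'n}\E[Z]$.
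Therefore $\pr[Z>e^{-c'n}\E[Z]]\leq e^{-c'n}+O(\sqrt n)e^{-bn/4}$.
\end{proof}

\section{The first moment}\label{Sec_fm}

\begin{proof}[Proof of Proposition~\ref{Prop_fm}]
Let $Q_0$ be the uniform distribution on $\{\pm1\}^N$.
Then $\prod_a\psi(\chi_a)$ is the density of $Q$ with respect to $Q_0$, and $\chi(\sigma)$ has law $Q_0[\,\cdot\mid\cB]$. Hence
\begin{equation}\label{eqfm}
\E[\cZ]=Q[\cB]/Q_0[\cB].
\end{equation}
Under $\bar\mu$ the number of true entries has support $\{1,\ldots,k\}$.
By~\eqref{eqmom} it has mean $k/2$ and variance $k(1-(k-1)\rho)/4$, so $(k-1)\rho<1$.
The local limit theorem gives $Q[\cB]\sim(\pi N(1-(k-1)\rho)/2)^{-1/2}$ and $Q_0[\cB]\sim(\pi N/2)^{-1/2}$.
\end{proof}

\section{Counting cycles}\label{Sec_cycles}

\begin{proof}[Proof of Proposition~\ref{Prop_cycles}]
We begin with $\hP$.
Since $Q[\cB]=\Omega(n^{-1/2})$, Hoeffding's inequality and~\eqref{eqmom} show that with high probability, for all $u,v\in\{\pm1\}$, the number of ordered pairs of distinct slots of a common clause with values $(u,v)$ is
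$$\tfrac12(k-1)dn\,(1-\rho uv)+O(n^{2/3}).$$
Condition on such a $\chi$ and on $\sigma$.
The number of ordered pairs of distinct clones of a common variable with prescribed values is $nd(d-1)$ if the values agree and $nd^2$ otherwise.
The values agree exactly if the signs do.
By {\bf PL3}, any fixed number $r$ of disjoint slot--clone pairs with matching values all occur with probability $(1+o(1))(dn)^{-r}$.

A cycle of length $2l$ has $2l$ descriptions by a starting clause and a direction.
Let $u_i$ be the value of the slot through which it enters its $i$th clause, with $u_{l+1}=u_1$.
Let $e_i=-1$ if the sign changes at the next variable, and $e_i=1$ otherwise.
The cycle then leaves the $i$th clause through a slot of value $e_iu_{i+1}$.
Summing over the $\binom lt$ vectors $e$ with $t$ negative entries, we find that the conditional mean of $C_{l,t}$ tends to
$$\frac1{2l}\sum_e\Big(\frac{k-1}2\Big)^l(d-1)^{l-t}d^t\sum_{u\in\{\pm1\}^l}\prod_{i=1}^l(1-\rho e_iu_iu_{i+1})=\lambda_{l,t}\big(1+(-1)^t(-\rho)^l\big).$$
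In a joint factorial moment, the tuples of vertex-disjoint cycles contribute the corresponding product of these limits, by the same count.
The union of any other tuple of distinct cycles has more edges than vertices, so these tuples contribute $O(1/n)$.
The method of moments gives the claim for $\hP$.

Under $\pr$, fix any $\sigma$. Then $\Phi$ is generated by {\bf PL2} and {\bf PL3} with $Q_0$ in place of $Q$.
The same calculation applies with $\rho$ replaced by $0$.
\end{proof}

\section{The second moment}\label{Sec_sm}

Let $Z_x^\otimes$ be the number of ordered pairs of satisfying assignments with overlap $x\in\{-1,-1+2/n,\ldots,1\}$.
If $\sigma,\sigma'$ have overlap $x$, then $(\chi(\sigma),\chi(\sigma'))$ is uniform on $\cB_x=\{(\chi,\chi')\in\cB^2:\chi\cdot\chi'=xN\}$.
As in~\eqref{eqfm},
\begin{equation}\label{eqsm}
\frac{\E[Z_x^\otimes]}{\E[Z]^2}=\frac1{\E[\cZ]^2}\cdot2^{-n}\binom n{(1+x)n/2}\cdot\frac{Q^{\otimes2}[\cB_x]}{Q_0^{\otimes2}[\cB_x]}.
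\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop_sm}]
Under both $Q^{\otimes2}$ and $Q_0^{\otimes2}$, the event $\cB_x$ says that $m$ independent copies of the vector $\sum_{j=1}^k(\tau_j,\tau_j',\tau_j\tau_j')$ sum to $(0,0,xN)$.
This vector is centred.
Its covariance matrix is $k$ times the identity under $Q_0^{\otimes2}$, and by~\eqref{eqmom} it is $k\,\mathrm{diag}(v,v,w)$ under $Q^{\otimes2}$, where
$$v=1-(k-1)\rho,\qquad w=1+(k-1)\rho^2.$$
In both cases the differences of its possible values generate the same three-dimensional lattice, because $(\tau_2,\tau_2')$ is unconstrained once $\tau_1=\tau_1'=1$.

We apply the local limit theorem after exponential tilting (see~\cite{BR}).
Uniformly for $z$ near $0$ such that $mz$ lies in the appropriate coset of the lattice, the sum equals $mz$ with probability
$$(1+o(1))\,c_0\,m^{-3/2}(\det\Sigma(z))^{-1/2}\exp(-m\mathcal I(z)).$$
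Here $c_0$ depends only on the lattice, $\Sigma(z)$ is the covariance matrix of the tilted law with mean $z$, which is smooth in $z$, and $\mathcal I(z)=\frac12z\cdot\Sigma(0)^{-1}z+O(|z|^3)$ is the rate function.
Insert this into~\eqref{eqsm} and use Stirling's formula, the limit $\E[\cZ]^2\to1/v$ and the identity $1-2d(1-1/w)=(1-\kappa)/w$.
Uniformly for small $|x|$ we obtain
$$\frac{\E[Z_x^\otimes]}{\E[Z]^2}=(1+O(|x|)+o(1))\sqrt{\frac2{\pi nw}}\exp\Big(-\frac{(1-\kappa)nx^2}{2w}+O(n|x|^3)\Big).$$
If $\eps$ is small, then for $|x|\leq\eps$ the cubic term is at most half the quadratic one.
The values of $x$ are spaced $2/n$ apart, so by dominated convergence the sum over $|x|\leq\eps$ tends to $(1-\kappa)^{-1/2}$.
\end{proof}

\section{The Bethe functional}\label{Sec_Bethe}

\subsection{Convexity}
For $\pi',\pi\in\cP$ let $K(\pi';\pi)=\E\Lambda(\psi(\eta_1,\ldots,\eta_k))$, where the $\eta_j$ are independent, $\eta_1$ has law $\pi'$ and the others have law $\pi$. Define
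$$r(\eta)=\frac{p(1-\eta)}{1-\rho\eta}\in[0,1],\qquad y_\ell(\pi)=\int(1-\eta)r(\eta)^\ell\,d\pi(\eta).$$
Then $1=y_0(\pi)\geq y_1(\pi)\geq\cdots\geq0$. Moreover $y_\ell(\pi_0)=p^\ell$ and $y_\ell(\pi_*)=1$.

\begin{lemma}\label{Lemma_convex}
Let $\gamma=\rho/(1-\rho)$. Then $K(\pi')-kK(\pi';\pi)+(k-1)K(\pi)=\gamma\Delta(\pi',\pi)$, where
$$\Delta(\pi',\pi)=\sum_{\ell\geq1}\frac{y_\ell(\pi')^k-ky_\ell(\pi')y_\ell(\pi)^{k-1}+(k-1)y_\ell(\pi)^k}{\ell(\ell+1)}.$$
Every term of this series is non-negative.
\end{lemma}
\begin{proof}
Let the $\eta_j$ be independent with laws $\pi_j\in\cP$, and put $A=\prod_j(1-\rho\eta_j)$ and $R=\prod_jr(\eta_j)$.
Then $\psi=A(1-R)/(1-\rho)$, whence
$$\Lambda(\psi)=\psi\ln\frac A{1-\rho}+\frac A{1-\rho}\Big(-R+\sum_{\ell\geq1}\frac{R^{\ell+1}}{\ell(\ell+1)}\Big).$$
By~\eqref{eqpsi} we have $\E[\psi\mid\eta_j]=1$. Further, $\E[AR^{\ell+1}]=\rho\prod_jy_\ell(\pi_j)$. Therefore
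$$\E\Lambda(\psi)=-\ln(1-\rho)-\gamma+\sum_{j=1}^k\E\ln(1-\rho\eta_j)+\gamma\sum_{\ell\geq1}\frac{\prod_jy_\ell(\pi_j)}{\ell(\ell+1)}.$$
In the stated combination everything except the last series cancels.
Non-negativity is the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_Bethe}}
Given $\pi$, consider the channel that on input $s\in\{\pm1\}$ outputs a point $T\in[-1,1]^{k-1}$ with density $\psi(s,T)$ with respect to $\pi^{\otimes(k-1)}$.
Let $s$ be uniform and let $T_1,T_2,\ldots$ be conditionally independent outputs for the inputs $(-1)^is$.
Comparing with~\eqref{eqV} and using~\eqref{eqadd}, we see that
$$I_d(\pi)=I(s;T_1,\ldots,T_{2d}),\qquad V_1(\pi)=2dK(\pi_*;\pi).$$
Consequently
\begin{equation}\label{eqBinfo}
B_d(\pi)=\frac{2d}k\big(kK(\pi_*;\pi)-(k-1)K(\pi)\big)-I_d(\pi).
\end{equation}
In particular $\dc(k)<\infty$, since $I_d\leq\ln2$ and $K(\pi_*)>0$.

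\begin{lemma}\label{Lemma_mono}
If $\pi\neq\pi_0$, then $B_d(\pi)/d$ is strictly increasing on the positive integers.
\end{lemma}
\begin{proof}
Let $P_j=(T_{2j-1},T_{2j})$ and $I_0=0$.
Given $s$ the $P_j$ are i.i.d., so $I_{j+1}-I_j=I_1-I(P_{j+1};P_1,\ldots,P_j)$, which is non-increasing in $j$.
By~\eqref{eqpsi}, on input $s$ the first coordinate of the output has mean $-\rho s\int\eta^2d\pi\neq0$.
Hence $T_1$ and $T_3$ are correlated, and $I_{j+1}-I_j<I_1-I_0$ for $j\geq1$.
Thus $I_d/d$ is strictly decreasing, and~\eqref{eqBinfo} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Bethe}]
Suppose that $B_d(\pi)\geq0$ for some $\pi\neq\pi_0$.
By Lemma~\ref{Lemma_mono}, $B_{d'}(\pi)>0$ for all real $d'\in(d,d+1]$, so $\dc(k)\leq d$.
Conversely, if $d>\dc(k)$, then $B_{d'}(\pi)>0$ for some $\pi$ and some real $d'<d$, and hence for some integer $d'\leq d$.
Lemma~\ref{Lemma_mono} then gives $B_d(\pi)>0$.

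Next let $\pi$ be uniform on $\{\pm\eps\}$.
If $\varphi=1+\sum_{i<j}a_{ij}\eta_i\eta_j+\cdots$ is multilinear without linear terms, then $\E\Lambda(\varphi)=\frac12\eps^4\sum a_{ij}^2+O(\eps^6)$ as $\eps\to0$.
Both polynomials in~\eqref{eqBethe} are of this form.
In the first one, two arguments of the same factor $\psi$ have coefficient $-\rho$, and two arguments of different factors have coefficient $\pm\rho^2$. So
\begin{align*}
B_d(\pi)&=\frac{\eps^4}2\Big[2d\binom{k-1}2\rho^2+\binom{2d}2(k-1)^2\rho^4-\frac{2d(k-1)}k\binom k2\rho^2\Big]+O(\eps^6)\\
&=\frac{\eps^4}2d(k-1)\rho^2(\kappa-1)+O(\eps^6).
\end{align*}
Thus $\kappa>1$ implies $\max B_d>0$, and therefore $d<\dc(k)$ implies $\kappa\leq1$.
Finally, $p$ is a root of $X^k-2X+1$.
So $\rho^2=(2p-1)^2$ is an algebraic integer in $(0,1)$ and hence irrational, which rules out $\kappa=1$.
\end{proof}

\section{The planted free energy}\label{Sec_free}

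In this section we prove Propositions~\ref{Prop_free} and~\ref{Prop_soft}.
To be able to add clauses and variables, we enlarge the model so that some slots stay empty.

\subsection{The extended model}
Fix $\pi\in\cP$ supported on a compact subset of $(-1,1)$; constants may now depend on $\pi$.
A \emph{field} is a random function $\phi=\psi(\,\cdot\,,\eta_2,\ldots,\eta_k)$ on $\{\pm1\}$, where the $\eta_j$ are independent samples from $\pi$.
Fields are bounded away from $0$ and $\infty$, and $\E\phi(\pm1)=1$.

The model $\cG(n,M,L)$ has $n$ variables and $N=2dn$ slots, where $k$ need not divide $N$.
Of the slots, $kM$ form $M$ clauses, another $L$ carry independent fields $\phi_i$, and the remaining $\omega=N-kM-L$ are \emph{empty}.
The slots are matched to the clones uniformly at random.
In addition, each variable $x$ carries an independent copy $\xi_x$ of $\xi$, its \emph{pin}.
For such an instance $G$ let
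$$w_G(\sigma)=\prod_{a=1}^M\psi(\chi_a(\sigma))\prod_{i=1}^L\phi_i(\chi_i(\sigma))\prod_{x=1}^n(1+\xi_x\sigma_x),\qquad\cZ=2^{-n}\sum_\sigma w_G(\sigma),$$
where $\chi_i(\sigma)$ is the value of the slot of the $i$th field.
Let $\hP$ be the law of $(G,\sigma)$ obtained by taking $\sigma$ uniform and independent of $G$ and then reweighting by $w_G(\sigma)/\E[\cZ]$.
Under $\hP$ the conditional law of $\sigma$ given $G$ is proportional to $w_G$, and we denote it by $\bck{\,\cdot\,}$. Put
$$F(n,M,L)=\hE[\ln\cZ]=\E[\Lambda(\cZ)]/\E[\cZ],\qquad F(n,M)=F(n,M,0).$$

Let $Q$ now be the product measure that gives each clause the law $\bar\mu$ and every other slot a uniform sign.
Then $\hP$ is generated by {\bf PL1}--{\bf PL3} and one more step.
\begin{description}
\item[PL4] Draw the fields independently, reweighting the law of $\phi_i$ by $\phi_i(\chi_i)$.
Draw $U$ as in Section~\ref{Sec_overview} and set $\xi_x=\sigma_x\mathbf 1\{x\in U\}$.
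\end{description}
The pins multiply $\cZ$ by $2^{|U|}$ times the conditional probability of $\sigma_U$ given the instance without pins. Hence $F(n,m)=F_\theta$.

By the local limit theorem, with $Q$-probability $\Omega(1/n)$ the clauses contain exactly $\lfloor kM/2\rfloor$ true slots and the other slots contain exactly $\lceil(N-kM)/2\rceil$.
Since~\eqref{eqfm} remains valid,
\begin{equation}\label{eqpoly}
Q[\cB]=\Omega(1/n),\qquad\Omega(n^{-1/2})\leq\E[\cZ]\leq O(n^{1/2}).
\end{equation}
Also $|\ln\cZ|=O(n)$ whenever $\cZ>0$.
These bounds and the following ones are uniform in $M,L,\theta$.

\subsection{Concentration}
Define $\cZ_\eps$ by replacing $\psi$ with $\psi+\eps$ in the $M$ clauses.
The first two parts of the next lemma contain Proposition~\ref{Prop_soft}.

\begin{lemma}\label{Lemma_conc}
There is $c>0$ such that the following hold for large $n$ and $1/n\leq\eps\leq1/2$, with $F=F(n,M,L)$.
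\begin{enumerate}
\item[(a)] $\E[\cZ_\eps]=O(\sqrt n)(1+\eps)^M$.
\item[(b)] $\hP[|\ln\cZ_\eps-\hE\ln\cZ_\eps|>u]\leq\exp(-cu^2/(n\ln^2\eps))$ for $u\geq n^{0.55}$.
\item[(c)] $\hP[|\ln\cZ-F|>u]\leq\exp(-cu^2/(n\ln^2n))$ for $n^{0.6}\leq u\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expanding the product gives $\cZ_\eps=\sum_{S\subset[M]}\eps^{|S|}\cZ(G_S)$, where in $G_S$ the slots of the clauses in $S$ are declared empty. Now apply~\eqref{eqpoly}.

(b) Exchanging the positive and negative clones of a variable and negating its pin does not change $\cZ_\eps$. So we may fix $\sigma$.
Swapping the clones in two slots, replacing one field, or changing one pin alters $\ln\cZ_\eps$ by $O(|\ln\eps|)$.
For pins this holds because flipping one variable affects at most $2d$ clauses and fields.

For $\chi\in\cB$ let $g(\chi)$ be the mean of $\ln\cZ_\eps$ over {\bf PL3} and {\bf PL4}.
Expose the two bijections, the fields and the pins one step at a time.
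By Azuma's inequality, given $\chi$ the probability that $|\ln\cZ_\eps-g(\chi)|>u$ is at most $2\exp(-\Omega(u^2/(n\ln^2\eps)))$.

If $\chi,\chi'\in\cB$ differ in $j$ slots, then the corresponding instances can be coupled so that they differ by $j/2$ swaps and at most $j$ fields.
Thus $g$ is $O(|\ln\eps|)$-Lipschitz in the Hamming metric.
Extend it to $\{\pm1\}^N$ with the same Lipschitz constant, and let $z$ be its mean under $Q$.
Apply the bounded differences inequality under the product measure $Q$ and divide by $Q[\cB]$.
Together with the previous bound this gives, for all $u>0$,
$$\hP[|\ln\cZ_\eps-z|>u]\leq O(n)\exp(-\Omega(u^2/(n\ln^2\eps))).$$
Integrating shows that $|z-\hE\ln\cZ_\eps|=O(\sqrt n\ln^2n)$, and (b) follows.

(c) Take $\eps=1/n$. Then $\cZ_\eps/\cZ\geq1$ and $\hE[\cZ_\eps/\cZ]\leq\E[\cZ_\eps]/\E[\cZ]=O(n)$.
Jensen's inequality gives $0\leq\hE\ln\cZ_\eps-F\leq O(\ln n)$, and Markov's inequality gives $\hP[\ln\cZ_\eps-\ln\cZ>u/3]=O(ne^{-u/3})$.
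Combine these with (b).
\end{proof}

By (c), every random variable $X=X(G)$ with $|X|=O(1)$ satisfies
\begin{equation}\label{eqcov}
\big|\hE[X(\ln\cZ-F)]\big|\leq n^{0.6}\,\hE|X|+o(1).
\end{equation}

\subsection{Filling empty slots}
Suppose that $\omega>0$ and $\cZ>0$.
Let $\bar\chi$ be the average of $\chi_c(\sigma)$ over the empty slots $c$.
Let $\pi_G\in\cP$ be the empirical distribution, over the empty slots, of the centred magnetisations
$(\bck{\chi_c}-\bck{\bar\chi})/(1+|\bck{\bar\chi}|)$.
We write $\tilde o(a_n)$ for a function of $\theta$ whose norm in $L^1[0,1]$ is $o(a_n)$.

\begin{lemma}\label{Lemma_cavity}
Let $\varphi:\{\pm1\}^r\to[0,\infty)$ be a uniformly bounded random function with a fixed law, independent of $G$.
Assume that $\E\varphi$ has constant term $1$ and no linear terms.
Choose distinct empty slots $c_1,\ldots,c_r$ uniformly at random, and let $\cZ'$ be the partition function with the additional factor $\varphi(\chi_{c_1}(\sigma),\ldots,\chi_{c_r}(\sigma))$.
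Then, uniformly for all $M,L$ with $n^{0.65}\leq\omega\leq n^{0.69}$,
$$\frac{\E[\Lambda(\cZ')]}{\E[\cZ']}=F(n,M,L)+\hE\big[\Lambda(\varphi(\eta_1,\ldots,\eta_r))\big]+\tilde o(1),$$
where given $G$ and $\varphi$ the $\eta_j$ are independent samples from $\pi_G$.
\end{lemma}
\begin{proof}
If $\cZ=0$ then $\cZ'=0$. Otherwise $\cZ'=\cZ R$ with $R=\bck{\varphi(\chi_{c_1},\ldots,\chi_{c_r})}$.
Writing $\bar R=\E[R\mid G]$ and $F=F(n,M,L)$, we obtain
\begin{equation}\label{eqincrement}
\frac{\E[\Lambda(\cZ')]}{\E[\cZ']}=\frac{\hE[R\ln\cZ+\Lambda(R)]}{\hE[R]}=F+\frac{\hE[(\bar R-1)(\ln\cZ-F)]+\hE[\Lambda(R)]}{\hE[\bar R]}.
\end{equation}
For fixed $\sigma$, the product of the values of $j$ distinct random empty slots has mean $\bar\chi^j+O(1/\omega)$.
Hence the assumption on $\E\varphi$ gives $\bar R=1+O(\bck{\bar\chi^2}+1/\omega)$.
By {\bf PL2}, $\hE\bck{\bar\chi^2}$ is the second moment of an average of $\omega$ independent uniform signs, conditioned on an event of probability $\Omega(1/n)$.
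Hoeffding's inequality therefore yields
\begin{equation}\label{eqmag}
\hE\bck{\bar\chi^2}=O(\omega^{-1}\ln n),\qquad\hE|\bar R-1|=O(n^{-0.64}).
\end{equation}
By~\eqref{eqcov}, the right side of~\eqref{eqincrement} equals $F+\hE[\Lambda(R)]+o(1)$.

We evaluate $\hE[\Lambda(R)]$ by the pinning argument of~\cite{CKPZ,Montanari}.
Let $G_0$ be $G$ without its pins. The law of $(G_0,\sigma)$ under $\hP$ does not depend on $\theta$.
Condition on $G_0$. For $S\subset[n]$,
$$-\frac d{d\theta}\E_UH(\sigma_S\mid\sigma_U)=\sum_{y=1}^n\E_UI(\sigma_S;\sigma_y\mid\sigma_{U\setminus\{y\}})\geq\sum_{y=1}^n\E_UI(\sigma_S;\sigma_y\mid\sigma_U).$$
So the last sum has integral at most $|S|\ln2$ over $\theta\in[0,1]$.
Let $y_j$ be the variable that occupies $c_j$.
Given $c_1,\ldots,c_{j-1}$, it equals any particular variable with probability at most $2d/(\omega-r)$. Hence
$$\int_0^1\E_{U,c_1,\ldots,c_r}\sum_{j=2}^rI(\sigma_{y_1},\ldots,\sigma_{y_{j-1}};\sigma_{y_j}\mid\sigma_U)\,d\theta=O(1/\omega).$$
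The sum is the Kullback--Leibler divergence of the joint law of $\chi_{c_1},\ldots,\chi_{c_r}$ under $\bck{\,\cdot\,}$ from the product of its marginals, averaged over $\sigma_U$.
Since $\varphi$ is bounded and multilinear, Pinsker's inequality gives
$$\hE\big|R-\varphi(\bck{\chi_{c_1}},\ldots,\bck{\chi_{c_r}})\big|=\tilde o(1).$$
Sampling the slots with replacement changes their law by $O(1/\omega)$ in total variation.
By~\eqref{eqmag}, centring changes the arguments of $\varphi$ by $o(1)$ in mean.
The lemma follows because $\Lambda$ is uniformly continuous on bounded intervals.
\end{proof}

From now on $k$ divides $2dn$ again, and we set $\omega=k\lceil n^{2/3}\rceil$ and $M_0=m-\omega/k$.

\subsection{The lower bound}

\begin{lemma}\label{Lemma_lower}
We have $F(n,M_0)\geq n(B_d(\pi)+\theta I_d(\pi))+\tilde o(n)$.
\end{lemma}
\begin{proof}
For $0\leq M<M_0$ let $L=k(M_0-M-1)$, so that $\cG(n,M,L)$ has $\omega+k$ empty slots.
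Apply Lemma~\ref{Lemma_cavity} to this model twice, once with $\varphi=\psi$ and once with $\varphi$ a product of $k$ independent fields.
Up to a relabelling of slots, this produces $\cG(n,M+1,L)$ and $\cG(n,M,L+k)$, respectively.
By~\eqref{eqadd} and Lemma~\ref{Lemma_convex},
$$F(n,M+1,L)-F(n,M,L+k)=\hE[K(\pi_G)-kK(\pi_G;\pi)]+\tilde o(1)\geq-(k-1)K(\pi)+\tilde o(1).$$
Summing over $M$ gives $F(n,M_0,0)\geq F(n,0,kM_0)-(k-1)mK(\pi)+\tilde o(n)$.

In $\cG(n,0,kM_0)$ condition on the bijection.
Then $\cZ$ is a product of $n$ independent bounded factors with mean one, one for each variable.
All but at most $\omega$ variables carry $2d$ fields.
So~\eqref{eqadd} gives $F(n,0,kM_0)=nV_\theta(\pi)+O(\omega)$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{Lemma_upper}
We have $F(n,M_0)\leq nb(\theta)+\tilde o(n)$.
\end{lemma}
\begin{proof}
For $\nu\equiv n\pmod k$ let $M(\nu)=(2d\nu-\omega)/k$, an integer.
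Since $M(n)=M_0$ and $F(\nu,M(\nu))=O(\nu)$, it suffices to prove that, uniformly for $n^{0.99}\leq\nu\leq n-k$,
\begin{equation}\label{eqASS}
F(\nu+k,M(\nu+k))-F(\nu,M(\nu))\leq kb(\theta)+\tilde o(1).
\end{equation}
Let $M'=M(\nu)-2d(k-1)=M(\nu+k)-2dk$, and let $G$ be drawn from $\cG(\nu,M',0)$.
The number $\omega+2dk(k-1)$ of its empty slots lies between $\nu^{0.65}$ and $\nu^{0.69}$.
Adding $2d(k-1)$ clauses and using Lemma~\ref{Lemma_cavity} and~\eqref{eqadd}, we get
\begin{equation}\label{eqASS1}
F(\nu,M(\nu))=F(\nu,M')+2d(k-1)\hE[K(\pi_G)]+\tilde o(1).
\end{equation}

Alternatively, add $k$ new variables with their pins.
Put each of their $2dk$ clones into a new clause of its own, and complete these clauses with $2dk(k-1)$ random empty slots of $G$.
After summing over the values of the new variables, this amounts to a factor $\varphi$ that is a product, on disjoint sets of arguments, of $k$ independent copies of
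$$\frac12\sum_{s=\pm1}(1+\xi s)\prod_{i=1}^{2d}\psi\big((-1)^is,\tau_{i2},\ldots,\tau_{ik}\big).$$
By~\eqref{eqpsi} the mean of this polynomial has constant term $1$ and no linear terms.

Let $\cE$ be the event, in the model $\cG(\nu+k,M(\nu+k),0)$, that the clones of the last $k$ variables lie in $2dk$ distinct clauses.
Up to a relabelling of slots, the instance just constructed has the law of that model given $\cE$.
The relabelling does not affect $\cZ$ because $\psi$ is symmetric.
Writing $\hE^+$ for the planted expectation in the larger model, we obtain from Lemma~\ref{Lemma_cavity} and~\eqref{eqadd} that
\begin{equation}\label{eqASS2}
\hE^+[\ln\cZ\mid\cE]=F(\nu,M')+k\hE[V_\theta(\pi_G)]+\tilde o(1).
\end{equation}

It remains to remove the conditioning.
Let $X$ be the fraction of $k$-tuples of distinct variables whose clones lie in $2dk$ distinct clauses.
By symmetry, $\hE^+[\ln\cZ\mid\cE]=\hE^+[X\ln\cZ]/\hE^+[X]$.
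Let $Y$ count the pairs of slots that hold clones of the same variable and are either both empty or in the same clause.
By {\bf PL3}, two given slots hold clones of the same variable with probability $O(1/\nu)$, so $\hE^+[Y]=O(\omega^2/\nu+1)$.
There are $\nu+k-\omega+O(Y)$ variables whose clones lie in $2d$ distinct clauses, and each variable shares a clause with $O(1)$ others.
With $x_0=(1-\omega/\nu)^k=1-o(1)$ we therefore have
$$X=x_0+O((Y+1)/\nu),\qquad\hE^+|X-x_0|=O(\nu^{-0.62}).$$
Applying~\eqref{eqcov} to $X-x_0$ shows that $\hE^+[\ln\cZ\mid\cE]=F(\nu+k,M(\nu+k))+o(1)$.
Now subtract~\eqref{eqASS1} from~\eqref{eqASS2}.
Since $kV_\theta(\pi_G)-2d(k-1)K(\pi_G)\leq kb(\theta)$, this proves~\eqref{eqASS}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_free}}
We first show that $F(n,m)=F(n,M_0)+o(n)$ uniformly in $\theta$.
In $\cG(n,m,0)$, let $\cZ^-$ be the partition function after the slots of the last $\omega/k$ clauses are declared empty.
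Let $\hP^-$ be the law on instances with density $\cZ^-/\E[\cZ^-]$.
As $\psi\leq2^k$, we have $\cZ\leq2^\omega\cZ^-$. By~\eqref{eqpoly}, $\hE[\cZ^-/\cZ]=O(n)$.
Hence $|\ln\cZ-\ln\cZ^-|\leq\omega$ with $\hP$-probability $1-o(1)$.
Moreover $\hP\leq O(n)2^\omega\hP^-$ on instances, so Lemma~\ref{Lemma_conc}(c) gives
$$\hP\big[|\ln\cZ^--F(n,M_0)|>n^{0.9}\big]\leq O(n)2^\omega\exp(-cn^{0.8}/\ln^2n)=o(1).$$
Since $|\ln\cZ|=O(n)$ under $\hP$, the claim follows.

Lemmas~\ref{Lemma_lower} and~\ref{Lemma_upper} now yield
$$B_d(\pi)+\theta I_d(\pi)+\tilde o(1)\leq F_\theta/n\leq b(\theta)+\tilde o(1).$$
The derivative of $H(\sigma_U\mid\Phi,U)$ with respect to $\theta$ lies in $[0,n\ln2]$, and $0\leq I_d\leq\ln2$.
So $F_\theta/n$, $b(\theta)$ and $B_d(\pi)+\theta I_d(\pi)$ are all $(\ln2)$-Lipschitz in $\theta$.
Averaging over arbitrarily short intervals, we conclude that for every $\theta\in[0,1]$,
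$$B_d(\pi)+\theta I_d(\pi)\leq\liminf F_\theta/n\leq\limsup F_\theta/n\leq b(\theta).$$
Scaling by $1-\eps$ shows that the measures with compact support in $(-1,1)$ are dense in $\cP$.
By continuity, the supremum of the left side over these measures is $b(\theta)$.\qed

\appendix
\section{Proof of Theorem~\ref{Thm_explicit}}

\subsection{Long clauses}\label{Sec_largek}
Here asymptotics refer to $k\to\infty$ and are uniform in $\pi$. Let $d$ be an integer such that
$$\alpha:=2d/k=2^k\ln2-(k+3)\ln2/2+a,\qquad|a|\leq1.$$
Fix $\eps\in(0,1/2)$. We show that, for large $k$, $\max B_d>0$ if $a\geq\eps$ and $\max B_d\leq0$ if $a\leq-\eps$.
Consecutive values of $d$ change $a$ by $2/k$, so together with Proposition~\ref{Prop_Bethe} this proves part~(i).

From $\rho=2^{-k}(1+\rho)^k$ and $(k-1)\rho<1$ we get $\rho=2^{-k}+k4^{-k}+O(k^28^{-k})$. Hence
$$K(\pi_*)=-\ln(1-\rho)+\frac k2\ln(1-\rho^2)=2^{-k}+\frac{k+1}24^{-k}+O(k^28^{-k}),$$
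and
\begin{equation}\label{eqasym}
f:=\ln2-\alpha K(\pi_*)=2^{-k}(\ln2-a+o(1)),\qquad\alpha\gamma=\ln2+O(k2^{-k}),\qquad(q/p)^d=2^{-k}(1+O(k^22^{-k})).
\end{equation}
With the channel from Section~\ref{Sec_Bethe}, let $H_d(\pi)=\ln2-I_d(\pi)=H(s\mid T_1,\ldots,T_{2d})$.
Let $D(\pi)$ be the Kullback--Leibler divergence of the law of $(T_1,\ldots,T_{2d})$ from the product of its marginals. Then
$$D(\pi)=2dI(s;T_1)-I_d(\pi)=2d\big(K(\pi_*;\pi)-K(\pi_0;\pi)\big)-I_d(\pi).$$
Since $K(\pi_0)=0$, Lemma~\ref{Lemma_convex} turns~\eqref{eqBinfo} into the two identities
\begin{equation}\label{eqtwo}
B_d(\pi)=H_d(\pi)-f-\alpha\gamma\Delta(\pi_*,\pi)=D(\pi)-\alpha\gamma\Delta(\pi_0,\pi).
\end{equation}
Let $\eta_2,\ldots,\eta_k$ be independent samples from $\pi$.
Put $A=\prod_{j\geq2}(1-\rho\eta_j)$, $R=\prod_{j\geq2}r(\eta_j)$, $\phi=\psi(\,\cdot\,,\eta_2,\ldots,\eta_k)$ and $z_\ell=y_\ell(\pi)^{k-1}$. Then
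\begin{equation}\label{eqphi}
\phi(1)=A,\qquad\phi(-1)=\frac pqA(1-R),\qquad\E[A]=1,\qquad\E[AR^{\ell+1}]=\frac\rho pz_\ell.
\end{equation}

Suppose that $a\geq\eps$ and take $\pi=\pi_*$. Then $R\in\{0,1\}$.
An output has $R=1$ with probability $\rho/p$ on input $1$, and never on input $-1$.
So $s$ is determined unless all outputs have $R=0$, in which case it remains uniform.
Hence $H_d(\pi_*)=(1-\rho/p)^d\ln2=(q/p)^d\ln2$.
By~\eqref{eqasym} and~\eqref{eqtwo}, $B_d(\pi_*)=2^{-k}(a+o(1))>0$.

Now suppose that $a\leq-\eps$ and, for a contradiction, that $B_d(\pi)>0$.

\smallskip\noindent{\bf Case 1: $z_1\leq k^{-3}$.}
Under the marginal law of an output, $(\phi(1)-\phi(-1))/(\phi(1)+\phi(-1))$ has mean zero. By~\eqref{eqphi} its variance is
$$v=\E\frac{(\phi(1)-\phi(-1))^2}{2(\phi(1)+\phi(-1))}\leq\frac{p^2}{2q^2}\E[A(R-\rho/p)^2]=\frac{p\rho}{2q^2}(y^{k-1}-p^{k-1}),\qquad y=y_1(\pi).$$
In particular $y\geq p>1/2$.
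A divergence is at most the logarithm of the second moment of the likelihood ratio, so
$$D(\pi)\leq\ln\frac{(1+v)^{2d}+(1-v)^{2d}}2\leq\ln\cosh(2dv)\leq2d^2v^2=O(k^2)(y^{k-1}-p^{k-1})^2.$$
The term $\ell=1$ of $\Delta(\pi_0,\pi)$ equals $\binom k2\int_p^y(u-p)u^{k-2}du$. Hence
\begin{align*}
(y^{k-1}-p^{k-1})^2&=2(k-1)\int_p^y(u^{k-1}-p^{k-1})u^{k-2}du\\
&\leq2(k-1)^2y^{k-2}\int_p^y(u-p)u^{k-2}du\leq8z_1\Delta(\pi_0,\pi).
\end{align*}
Thus $D(\pi)\leq O(1/k)\Delta(\pi_0,\pi)$, and~\eqref{eqtwo} gives $B_d(\pi)\leq0$, a contradiction.

\smallskip\noindent{\bf Case 2: $z_1>k^{-3}$.}
The binary entropy of $u$ is at most $2\ln2\sqrt{u(1-u)}$.
This gives the Bhattacharyya bound $H_d(\pi)\leq\beta^{2d}\ln2$ with $\beta=\E\sqrt{\phi(1)\phi(-1)}$.
Write $1-\sqrt{1-R}=\sum_{\ell\geq0}c_\ell R^{\ell+1}$.
The coefficients are positive and sum to one, with $c_0=1/2$, $c_1=1/8$ and $c_\ell=O(\ell^{-3/2})$.
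By~\eqref{eqphi},
$$\beta=\sqrt{q/p}\,(1+\rho S/q),\qquad\mbox{where }S=\sum_{\ell\geq1}c_\ell(1-z_\ell)\leq\frac12-\frac{z_1}8.$$
As $2d\rho/q=2k\ln2+O(k^22^{-k})$, we obtain
\begin{equation}\label{eqH}
H_d(\pi)\leq(1+O(k^22^{-k}))\,2^{-k(1-2S)}\ln2.
\end{equation}
Let $g(z)=1-z+z\ln z$. On $[0,1]$ this function is decreasing and at least $(1-z)^2/2$.
Since $y_\ell-1\geq\ln y_\ell$, the $\ell$th numerator in $\Delta=\Delta(\pi_*,\pi)$ is at least $g(z_\ell)\geq g(z_1)$.
Because $B_d(\pi)>0$ and $f>0$, \eqref{eqasym}, \eqref{eqtwo} and~\eqref{eqH} imply
\begin{equation}\label{eqboot}
g(z_1)\leq\Delta\leq(1+O(k^22^{-k}))\,2^{-kz_1/4}.
\end{equation}
If $z_1\leq1/k$, then the left side is at least $1-z_1(1+3\ln k)$ and the right side is at most $1-kz_1/7+O(k^22^{-k})$.
This is impossible for large $k$ since $z_1>k^{-3}$.
So $z_1>1/k$. Then~\eqref{eqboot} gives $g(z_1)\leq0.85$, whence $z_1\geq1/100$.
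Using~\eqref{eqboot} once more, we get $\Delta=O(2^{-k/400})$.

Finally, $(1-z_\ell)^2\leq2\ell(\ell+1)\Delta$, so
$$S\leq\sum_{\ell\geq1}c_\ell\min\{1,2\ell\sqrt\Delta\}=O(\Delta^{1/4})=o(1/k).$$
By~\eqref{eqH} and~\eqref{eqasym}, $H_d(\pi)\leq(1+o(1))2^{-k}\ln2<f$.
Now~\eqref{eqtwo} gives $B_d(\pi)<0$, again a contradiction.\qed

\subsection{Clauses of length three}
For $k=3$ we have $\rho=\sqrt5-2$ and $\rho^2=0.055728\ldots$.
If $d\geq5$, then $\kappa\geq18\rho^2>1$. So $b(0)>0$ by Proposition~\ref{Prop_Bethe}, which is all that the proof of Theorem~\ref{Thm_main}(ii) requires.

Let $d\leq4$, so that $\kappa\leq14\rho^2<1$.
We show that for every $\eps>0$ the terms~\eqref{eqsm} with $|x|>\eps$ are uniformly exponentially small.
Then Proposition~\ref{Prop_sm} gives $\E[Z^2]/\E[Z]^2\to(1-\kappa)^{-1/2}$, and Theorem~\ref{Thm_Janson} applies to $Z$ itself.

Let $\tau,\tau'$ be independent samples from $\bar\mu$ and put $u=\tanh h$. By~\eqref{eqpsi},
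$$\Gamma(h):=\tfrac13\ln\E[e^{h\tau\cdot\tau'}]=\ln\cosh h+\tfrac13\ln\big(1+3\rho^2u^2+\rho^2(1+\rho)^2u^3\big).$$
Let $h>0$. Then $\Gamma(-h)\leq\Gamma(h)$, and differentiation gives
$$\Gamma'(h)=\tanh(h+\artanh\hat u),\qquad\hat u=\frac w{1+\rho^2u^2},\qquad w=2\rho^2u+\rho^2(1+\rho)^2u^2.$$
We have $\hat u\leq w\leq u/5$ and $(1+\rho^2u^2)(1-u^2/25)\geq1$. Hence $\artanh\hat u\leq\hat u/(1-\hat u^2)\leq w$.
The elementary bounds $u^2/3\geq0.4u-0.12$ and $u^4/5\geq0.2u-0.095$ give
$$h\geq u+u^3/3+u^5/5\geq0.785u+0.6u^2>0.781u+0.597u^2\geq7w.$$
So $\Gamma'(h)<\tanh(8h/7)$.
Consequently $\frac78\ln\cosh(8h/7)-\Gamma(h)$ vanishes at $0$ and is strictly increasing for $h>0$.
Thus there is $c=c(\eps)>0$ such that
\begin{equation}\label{eqGamma}
\Gamma(h)\leq\tfrac78\ln\cosh(8h/7)-c\qquad\mbox{whenever }|h|\geq\tfrac78\artanh\eps.
\end{equation}

Let $J(x)=\frac12\Lambda(1+x)+\frac12\Lambda(1-x)$ and $|x|>\eps$.
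For every $h$ we have $Q^{\otimes2}[\cB_x]\leq\exp(N(\Gamma(h)-hx))$.
Take $h=\frac78\artanh x$, or let $h\to\pm\infty$ if $x=\pm1$.
Then~\eqref{eqGamma} gives $Q^{\otimes2}[\cB_x]\leq\exp(-N(\frac78J(x)+c))$.
By Stirling's formula, $Q_0^{\otimes2}[\cB_x]\geq n^{-O(1)}e^{-NJ(x)}$ and $2^{-n}\binom n{(1+x)n/2}\leq e^{-nJ(x)}$.
Inserting these bounds into~\eqref{eqsm} yields
$$\E[Z_x^\otimes]/\E[Z]^2\leq n^{O(1)}\exp\big(n(d/4-1)J(x)-cN\big)\leq n^{O(1)}e^{-cN},$$
as required.\qed

\end{document}
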